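\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\renewcommand{\setminus}{\smallsetminus}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\dist{\operatorname{dist}}
\newcommand\tX{\widetilde X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The thick-thin decomposition in all dimensions]{The thick-thin decomposition of singularities of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birbrair, Neumann and Pichon split a normal complex surface singularity into a thick part, exhausted by metric cones with a common bilipschitz constant, and a thin part. With Verjovsky they conjectured that such a decomposition can be made canonical in higher dimensions. We prove this for isolated singularities of complex dimension three and disprove it in every dimension at least four. The only obstruction is the uniformity of the constant. If the constant may vary from cone to cone, then every semi-algebraic germ, with arbitrary singularities, has a canonical thick-thin decomposition. For a complex germ the tangent cone of its thin part is an algebraic variety.
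\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Mostowski \cite{Mo}, complex algebraic germs of bounded degree have finitely many bilipschitz types. For normal surfaces with their inner metric, these types were described by Birbrair, Neumann and Pichon \cite{BNP}. Their first step is to separate the part of the germ which is essentially a metric cone from the part which collapses faster than linearly. In the introduction of \cite{BNP} they conjecture, with Verjovsky, that this thick-thin decomposition can be made canonical in all dimensions.

A candidate is described by Birbrair, Fernandes, Grandjean and O'Shea \cite{BFGO}, as part of a project with Neumann, Pichon and Verjovsky: the thin part should be a neighborhood of those tangent lines around which the germ has no metrically conical neighborhood. To justify it one must control the set of these lines, and one must glue the local conical structures along the remaining ones. Birbrair, Fernandes and Grandjean \cite{BFG} constructed a topological thin-thick decomposition of real isolated singularities, and asked whether a locally metrically conical germ is metrically conical. Obstructions to conicalness in higher dimensions are given in \cite{BFGO} and by Kerner and Mendes \cite{KM}. In this paper we settle the conjecture.

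Let $(X,0)\subset(\R^N,0)$ be a closed semi-algebraic germ of pure dimension $d\ge2$, with its inner metric. For a subgerm $A$ we write $A^{(t)}:=\frac1t(A\cap S_t)$ for its rescaled link of radius $t$. A subgerm of pure dimension $d$ is \emph{thin} if its tangent cone has dimension less than $d$.

\begin{definition}[Thick]\label{def:thick}
A \emph{conical structure} on a closed semi-algebraic subgerm $Y$ is a family of embeddings $f_{s,t}\colon Y^{(s)}\to Y^{(t)}$, $0<t\le s\le\epsilon_0$, with $f_{s,s}=id$ and $f_{t,u}f_{s,t}=f_{s,u}$, such that:
\begin{enumerate}
\item for each $s$ the map $ty\mapsto tf_{s,t}(y)$ is a $K_s$-bilipschitz homeomorphism, for the inner metrics, from the straight cone $[0,s]\cdot Y^{(s)}$ to its image;
\item for $t<s$ the set $Y^{(t)}\setminus f_{s,t}(Y^{(s)})$ is homeomorphic to $\partial Y^{(t)}\times[0,1)$, where $\partial$ denotes the frontier in $X^{(t)}$.
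\end{enumerate}
We call $Y$ \emph{weakly thick} if it has a conical structure, and \emph{thick} if it has one with $\sup_sK_s<\infty$.
\end{definition}

Thick is the notion of \cite[Definition 1.2]{BNP}, written in terms of maps. Let $M_0$ be the link of the metric tangent cone of $X$ (see \cite{BL} and Section \ref{sec:charts}). It has a finite-to-one projection $\pi$ to the link of the ordinary tangent cone $T_0X$.

\begin{definition}[Thick-thin decomposition]
A \emph{(weak) thick-thin decomposition} is a decomposition $X=Y\cup Z$ into semi-algebraic germs, each the closure of the complement of the other, with $Y$ (weakly) thick and $Z$ thin. Either may be empty. Its \emph{thin locus} $\Theta\subset M_0$ is the set of directions tangent to $Z$. The decomposition is \emph{canonical} if $\Theta$ is preserved by every semi-algebraic bilipschitz homeomorphism of $(X,0)$.
\end{definition}

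We will call a conical structure \emph{tame} if, away from $\Theta$, its rays converge to the rays of the metric tangent cone in a way which is Lipschitz in some power of the radius (Definition \ref{def:chart}).

\begin{theorem}[Canonical decomposition]\label{th:main}
There is a closed semi-algebraic set $\Sigma(X)\subset M_0$ of dimension at most $d-2$ with the following properties.
\begin{enumerate}
\item\label{it:inv} Any semi-algebraic bilipschitz homeomorphism $(X,0)\to(X',0)$ takes $\Sigma(X)$ to $\Sigma(X')$.
\item\label{it:dec} For all sufficiently small rational $a>0$, the $(1+a)$-horn neighborhood $Z$ of the cone on $\Sigma(X)$ and the closure $Y$ of its complement form a weak thick-thin decomposition. Its thin locus is $\Sigma(X)$, and $Y$ has a tame conical structure. Attaching an open collar to $Y^{(t)}$ gives $M_0\setminus\Sigma(X)$.
\item\label{it:min} The thin locus of every weak thick-thin decomposition with a tame conical structure contains $\Sigma(X)$.
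\item\label{it:alg} If $X$ is complex algebraic, then so is the tangent cone $T_0Z$.
\end{enumerate}
\end{theorem}

The singularity need not be isolated. A direction around which $X$ is semi-algebraically bilipschitz equivalent to a cone is not in $\Sigma(X)$ (Corollary \ref{cor:inv}). So the case $\Sigma(X)=\emptyset$ answers the question of \cite{BFG} positively when the local structures are semi-algebraic.

Whether ``weak'' can be omitted depends on the dimension.

\begin{theorem}[Threefolds]\label{th:three}
If $(X,0)$ is an isolated complex algebraic singularity of dimension three, then the germ $Y$ of Theorem \ref{th:main} is thick. So $X$ has a canonical thick-thin decomposition.
\end{theorem}

\begin{theorem}[Higher dimensions]\label{th:counter}
For each $n\ge4$ there is an isolated complete intersection singularity of complex dimension $n$ which has no canonical thick-thin decomposition. Nor does it have a minimal one, that is, one for which $T_0Z$ lies in the tangent cone of the thin part of every other.
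\end{theorem}

In Theorem \ref{th:counter} the conical structures are arbitrary. In Theorem \ref{th:main}\,\eqref{it:min} they are tame, and we do not know whether this can be dropped. We do not extend the second half of \cite{BNP}, the classification of the thin parts.

In Sections \ref{sec:charts} and \ref{sec:size} we define $\Sigma(X)$ and show that local conical structures deteriorate at most polynomially as one approaches it. This is what allows the thin part to be a horn neighborhood. In Section \ref{sec:glue} we glue these structures, by a Lipschitz form of the device used by Hurewicz and Dold to glue local fibrations \cite{Do}. Sections \ref{sec:complex} and \ref{sec:three} treat complex germs. The counterexample is in Section \ref{sec:example}; it uses a quantitative form of the separating sets of \cite{BFN}. We use freely curve selection, Hardt triviality and the {\L}ojasiewicz inequality \cite{BCR}.

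\section{Conical directions}\label{sec:charts}

By Birbrair and Mostowski \cite{BM} there is a semi-algebraic map $\rho\colon(X,0)\to(\R^{N'},0)$ such that the ambient distance on its graph $\tX$ is equivalent to the inner distance on $X$. We scale $\rho$ so that $|\rho(x)|\le|x|$ and give $\R^N\times\R^{N'}$ the maximum of the two euclidean norms. Then the projection $\pi\colon\tX\to X$ preserves norms.

Let $M_t$ be the rescaled link of $\tX$, which $\pi$ identifies with $X^{(t)}$. Let $M_0$ be the link of $T_0\tX$; this cone is our model of the metric tangent cone. The Hausdorff distance from $M_t$ to $M_0$ is at most $t^c$ for some $c>0$ and all small $t$. Exponents called $c$ are rational, lie in $(0,1]$, and may be decreased finitely many times.

The set $X$ is a finite union of closed semi-algebraic sets $X_j$ on which inner and outer distances are equivalent \cite{Ku}. So $\rho$ is Lipschitz on each $X_j$, and
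\begin{equation}\label{eq:pieces}
M_0\text{ is a finite union of closed sets on which $\pi$ is bilipschitz.}
\end{equation}

An arc $\gamma(t)$, $0<t\le\epsilon$, is \emph{$(C,c)$-tame} if $|\gamma(t)/t-\gamma(s)/s|\le C|t^c-s^c|$.

\begin{definition}\label{def:chart}
Let $0<\eta\le\frac14$. A \emph{chart} at $p\in M_0$, of \emph{size} $\eta$, exponent $c$ and constant $K\le1/\eta$, is a family of $K$-bilipschitz embeddings
$$\phi_t\colon M_0\cap B(p,\eta)\to M_t,\qquad 0\le t^c\le\eta^3,$$
such that $\phi_0$ is the inclusion, $|\phi_t-\phi_s|\le|t^c-s^c|/\eta$, and the image of $\phi_t$ contains $M_t\cap B(p,\eta/2)$. The direction $p$ is \emph{conical} if it has a chart. We define $\Sigma=\Sigma(X)$ as the set of directions which are not conical.

A conical structure for a decomposition with thin locus $\Theta$ is \emph{tame} if each point of $M_0\setminus\Theta$ has a chart with $f_{s,t}\phi_s=\phi_t$.
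\end{definition}

Part \eqref{it:min} of Theorem \ref{th:main} is immediate from this definition. A chart of size $\eta$ at $p$ restricts to a chart of any size $\le\eta/4$ at each point of $M_0\cap B(p,\eta/4)$. So $\Sigma$ is closed.

For unit vectors $y,y'$ and $s\le t$, the distance $|ty-sy'|$ is comparable to $(t-s)+t|y-y'|$. Also $t(t^c-s^c)\le t^c(t-s)$. Hence for any chart
\begin{equation}\label{eq:cone}
\Phi(ty):=t\phi_t(y)\text{ is bilipschitz, with a constant depending only on $K$.}
\end{equation}

The next lemma shows that tameness is automatic for semi-algebraic maps.

\begin{lemma}\label{le:tame}
Let $g\colon(\R^m,0)\to(\R^k,0)$ be semi-algebraic and Lipschitz. For some $c$, the map $g(tx)/t$ is Lipschitz in $(x,t^c)$ for bounded $x$ and small $t$. In a semi-algebraic family of such maps, $c$ can be taken constant, and the Lipschitz constant and the range of $t$ can be taken to be semi-algebraic functions of the parameter.
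\end{lemma}

\begin{proof}
The limit $g_0(x)=\lim_{t\to0}g(tx)/t$ exists by semi-algebraicity, and the convergence is locally uniform since $g$ is Lipschitz. As $g_0$ is Lipschitz and positively homogeneous, we may subtract it and assume $g=o(|x|)$.

We claim that $Dg(x)x=o(|x|)$ on the dense open set where $g$ is $C^1$. By curve selection it suffices to check this along a semi-algebraic arc $\gamma$ in that set with $|\gamma(t)|=t$. Since $\gamma'=\gamma/t+o(1)$ and $Dg$ is bounded,
$$Dg(\gamma)\gamma/t=(g\circ\gamma)'+o(1).$$
The right side tends to $0$, because $g\circ\gamma$ is semi-algebraic and $o(t)$.

Thus $(|g(x)|+|Dg(x)x|)/|x|$ is bounded by a semi-algebraic function of $|x|$ which tends to $0$, hence by $C|x|^c$. Only finitely many exponents occur in a semi-algebraic family of such functions. We get $|\partial_t(g(tx)/t)|\le C't^{c-1}$ on almost every ray, and the lemma follows by integration and continuity. For fixed $c$ the admissible constants and ranges are described by a first order condition, so they can be chosen semi-algebraically.
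\end{proof}

A semi-algebraic Lipschitz map on a subset extends to one on $\R^m$ by McShane's formula. So any such map fixing the origin takes tame arcs to tame arcs, with controlled constants. Moreover, \emph{a tame arc $\gamma$ in $X$ lifts to a tame arc in $\tX$}. Indeed, $\rho(\gamma(t))/t$ is locally Lipschitz, and at almost every $t$ its derivative equals that of $\rho_j(\gamma(t))/t$ for one of the extensions $\rho_j$ of $\rho|_{X_j}$.

\begin{lemma}[Criterion]\label{le:crit}
Let $V$ be a closed cone in a finite dimensional normed space, and let $\Psi\colon V\cap B(0,\epsilon)\to\tX$ be an $L$-bilipschitz embedding with $\Psi(0)=0$. Suppose that the arcs $\Psi(tv)$, $|v|=1$, are $(C,c)$-tame. Suppose also that for some unit vector $v_0\in V$ the image of $\Psi$ contains $\tX\cap B(\Psi(tv_0),\kappa t)$ for all $t\le\kappa$. Then the direction $p$ of the arc $\Psi(tv_0)$ is conical.

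The constant of the chart depends only on $L$. For fixed $c$, the inverse of its size is bounded by a polynomial in $L,C,1/\epsilon,1/\kappa$. The chart is semi-algebraic if $\Psi$ is.
\end{lemma}

\begin{proof}
The limit $\Psi_0(v)=\lim\Psi(tv)/t$ is a homogeneous $L$-bilipschitz embedding of $V$ in $T_0\tX$. Any $z\in T_0\tX\cap B(\Psi_0(v_0),\kappa)$ is a limit of points $\Psi(tv_t)/t$ with $v_t$ bounded, so it lies in the image of $\Psi_0$. Thus $\Psi'=\Psi\Psi_0^{-1}$ is an $L^2$-bilipschitz map defined on a truncated conical neighborhood of $p$. For $y\in M_0$ near $p$ we have
$$\Psi'(ty)=t(y+e(y,t)),\qquad e(y,0)=0,\qquad|e(y,t)-e(y,s)|\le CL^2|t^c-s^c|.$$
So $t\mapsto|\Psi'(ty)|$ has derivative $1+O(CL^2t^c)$ almost everywhere. For small $t$ it has an inverse $\theta(y,t)$ with derivative between $\frac12$ and $2$. Put
$$\phi_t(y):=\frac{\Psi'(\theta y)}t=\frac{y+e(y,\theta)}{|y+e(y,\theta)|},\qquad\theta=\theta(y,t).$$
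We have $|\theta(y,t)-\theta(y',t)|\le4L^2t|y-y'|$, so the first expression shows that $\phi_t$ is bilipschitz with a constant depending only on $L$. The second shows that it is Lipschitz in $t^c$ and tends to the inclusion.

If $z\in M_t$ is near $p$, then by hypothesis $tz=\Psi'(\theta y)$ for some $\theta$ and $y$. Here $\theta=\theta(y,t)$ and $|y-z|=O(CL^2t^c)$. This gives the condition on the image. All the smallness conditions used are polynomial in the data.
\end{proof}

\begin{corollary}\label{cor:inv}
The tameness hypothesis of Lemma \ref{le:crit} holds whenever $\Psi$ is semi-algebraic. Part \eqref{it:inv} of Theorem \ref{th:main} holds.
\end{corollary}

\begin{proof}
The first statement is Lemma \ref{le:tame}. A semi-algebraic inner bilipschitz homeomorphism induces a semi-algebraic map $h\colon\tX\to\tX'$ which is bilipschitz for the ambient distances. Apply Lemma \ref{le:crit} to $h\Phi$, with $\Phi$ as in \eqref{eq:cone}, and do the same for $h^{-1}$.
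\end{proof}

\section{The size of the charts}\label{sec:size}

\begin{proposition}\label{prop:sigma}
The set $\Sigma$ is semi-algebraic of dimension at most $d-2$. There are an exponent $c$ and a positive semi-algebraic function $\eta_0$ on $M_0\setminus\Sigma$ such that each $p\notin\Sigma$ has a chart of exponent $c$ and size $\eta_0(p)$.
\end{proposition}

\begin{proof}
We use Valette's bilipschitz version of Hardt's theorem \cite{Va}. Given a semi-algebraic family of sets with finitely many subfamilies, the parameter space has a finite semi-algebraic partition such that over each part the family has a semi-algebraic trivialization which respects the subfamilies and is bilipschitz on each fiber.

Apply this to the sets $\tX\cup R_p$, $p\in M_0$, where $R_p=[0,\epsilon_0]p$, with the subsets $\tX$, $R_p$ and $\{0\}$. Choose a point $p_S$ in each part $S$. We get a semi-algebraic family $h_p$, $p\in S$, of bilipschitz homeomorphisms of $(\tX,0)$ taking arcs tangent to $p_S$ to arcs tangent to $p$. By Corollary \ref{cor:inv}, $\Sigma$ is a union of parts. If $p_S\notin\Sigma$, fix a chart at $p_S$ and apply Lemma \ref{le:crit} to $h_p\Phi$. By Lemma \ref{le:tame} the exponent is independent of $p$ and the other data are bounded semi-algebraically in $p$. This gives $\eta_0$.

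It remains to bound the dimension. We use the Puiseux theorem with parameters \cite{Pw}. Near any point $p\in M_0$ outside a set of dimension $\le d-2$, the $M_t$ consist of finitely many sheets, disjoint for $t>0$. Each sheet is parametrized by a neighborhood of $p$ in $M_0$, analytically in $t^{1/k}$, starting from the inclusion at $t=0$. Two sheets would give points of $\tX$ of norm $t$ at ambient distance $o(t)$, which could be joined in $\tX$ only by a path leaving a fixed sector or passing through $0$. This contradicts the choice of $\tX$. So there is one sheet, and its parametrization is a chart.
\end{proof}

Put $\delta(z):=\min(\frac12,\dist(z,\Sigma))$, with $\delta=\frac12$ if $\Sigma$ is empty.

\begin{corollary}\label{cor:size}
For some $A\ge2$, each $p\notin\Sigma$ has a chart of size $\delta(p)^A$, which is a restriction of one of the charts of Proposition \ref{prop:sigma}.
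\end{corollary}

\begin{proof}
The function $\eta_1(p)=\sup\{\eta_0(q):|p-q|<\eta_0(q)/4\}$ is semi-algebraic, and by restriction $p$ has charts of every size $\le\eta_1(p)/8$. Unlike $\eta_0$, the function $\eta_1$ is locally bounded away from $0$ on $M_0\setminus\Sigma$. So its infimum on the compact set $M_0\cap\{\delta\ge u\}$ is a positive semi-algebraic function of $u$, and is bounded below by a power of $u$.
\end{proof}

\section{The thick part}\label{sec:glue}

In this section we prove part \eqref{it:dec} of Theorem \ref{th:main}. The germs $Y$ and $Z$ are defined by
$$Y^{(t)}=M_t\cap\{\delta\ge t^a\},\qquad Z^{(t)}=M_t\cap\{\delta\le t^a\}.$$

\begin{proposition}\label{prop:glue}
For small $a$ these germs have the properties in Theorem \ref{th:main}\,\eqref{it:dec}. If the charts of Proposition \ref{prop:sigma} can be chosen with a common constant $K$, then $Y$ is thick.
\end{proposition}

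\begin{proof}
We index links and charts by $\tau=t^c$. Put $U=M_0\setminus\Sigma$ and $\eta=\delta^A$, a $1$-Lipschitz function. A quantity attached to $q\in U$ will be called \emph{moderate} if it is bounded by a fixed power of $1/\delta(q)$.

\smallskip\noindent\emph{Gluing the charts.}
Take a Whitney covering of $U$ by balls $B_i=B(p_i,\eta(p_i)/100)$, $i=1,2,\dots$, such that each set $N_q=M_0\cap\overline B(q,\eta(q)/100)$ meets at most $L$ of them, for a fixed $L$. Take a subordinate partition of unity $\chi=(\chi_i)$ whose Lipschitz constant on $N_q$ is moderate. Let $\phi^i$ be the chart at $p_i$ given by Corollary \ref{cor:size}, and put $F^i_{\sigma,\tau}=\phi^i_\tau(\phi^i_\sigma)^{-1}$.

Fix $q$. Let $i_1<\dots<i_l$ be the indices of the balls meeting $N_q$, and let $K$ be the largest constant of their charts. For weights $w_j\ge0$ with sum $1$, put $\tau_j=(w_1+\dots+w_j)\tau$ and
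$$G_{w,\tau}:=F^{i_l}_{\tau_{l-1},\tau_l}\circ\dots\circ F^{i_2}_{\tau_1,\tau_2}\circ F^{i_1}_{0,\tau_1}.$$
This goes from level $0$ to level $\tau$, spending the fraction $w_j$ of the time in the $j$-th chart. Each factor moves points by at most a moderate multiple of $\tau$. So for $\tau\le\delta(q)^B$, with $B$ large, $G_{w,\tau}$ and its inverse are defined at all points of the appropriate link in $B(q,\eta(q)/10)$, and they are $K^{2L}$-bilipschitz.

For a chart $\phi$ of size $\eta$ and points $z\in M_\sigma$, $z'\in M_{\sigma'}$ we have
$$|\phi_\sigma^{-1}(z)-\phi_{\sigma'}^{-1}(z')|\le K\bigl(|z-z'|+|\sigma-\sigma'|/\eta\bigr).$$
Hence $G_{w,\tau}$ and its inverse are Lipschitz in $(\tau_1,\dots,\tau_l)$ with a moderate constant. Now define
$$\phi_\tau(y):=G_{\chi(y),\tau}(y).$$
This does not depend on $q$, since a factor of weight $0$ is the identity. For a moderate $D$ and $y,y'\in N_q$ we get
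$$|\phi_\tau(y)-\phi_\sigma(y)|\le D|\tau-\sigma|,\qquad|\phi_\tau(y')-G_{\chi(y),\tau}(y')|\le D\tau|y-y'|.$$
Increase $B$ so that $D\tau\le K^{-2L}/2$. Then $\phi_\tau$ is $2K^{2L}$-bilipschitz on $N_q$. For $z\in M_\tau\cap B(q,\eta(q)/200)$ and $B$ large, the map $y\mapsto G_{\chi(y),\tau}^{-1}(z)$ is a contraction of the compact set $N_q$ into itself. Its fixed point satisfies $\phi_\tau(y)=z$. Thus the single family $\phi$ restricts to a chart at every $q\in U$. We may assume $B\ge A$ and $D\le\delta(q)^{-B}$.

\smallskip\noindent\emph{The conical structure.}
Write $t^a=\tau^b$ and take $a$ so small that $bB\le\frac14$. For $\tau_0$ small, $\phi$ is defined on
$$\Omega=\{(y,\tau):y\in U,\ \tau\le\tau_0,\ \delta(y)\ge\tau^b/4\}.$$
On $\Omega$ the trajectories $\tau\mapsto\phi_\tau(y)$ have speed $O(\tau^{-1/4})$, and $\phi_\tau$ moves points by $O(\tau^{3/4})$. This is much less than $\tau^b$ and than $\eta(y)$. So two points with the same image lie in one $N_q$, and $\phi_\tau$ is injective on its whole domain in $\Omega$. A point of $Y^{(t)}$ is within distance $\tau$ of some $q\in M_0$, and $\delta(q)\ge\tau^b/2$. So it is of the form $\phi_\tau(y)$ with $(y,\tau)\in\Omega$.

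The derivative of $\tau^b$ is at least $b\tau^{-3/4}$. Therefore $\delta(\phi_\tau(y))-\tau^b$ is strictly decreasing in $\tau$ on $\Omega$. It is positive at $\tau=0$ and negative when $\delta(y)\le\tau^b/2$. Thus each trajectory starts in $Y$, meets $\{\delta=t^a\}$ at most once, and does so before it can leave $\Omega$ below the level $\tau_0$.

We return to the index $t$ and put $f_{s,t}=\phi_t\phi_s^{-1}$. This embeds $Y^{(s)}$ in $Y^{(t)}$. By \eqref{eq:cone} and the compactness of $Y^{(s)}$, the injective map $ty\mapsto tf_{s,t}(y)$ changes lengths of paths by a bounded factor $K_s$. If the original charts have a common constant, then $K_s$ is bounded in terms of $2K^{2L}$, independently of $s$.

\smallskip\noindent\emph{The collars.}
The local extreme values of $\delta$ on $M_t$ form finitely many semi-algebraic functions of $t$. Take $a$ less than all their positive leading exponents. Then $t^a$ is not such a value for small $t$. So each of $Y$, $Z$ is the closure of the complement of the other, and $\partial Y^{(t)}=M_t\cap\{\delta=t^a\}$.

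Following the trajectories identifies $Y^{(t)}\setminus f_{s,t}(Y^{(s)})$ with the total space of the family $\partial Y^{(u)}$, $t\le u<s$. By Hardt triviality this is $\partial Y^{(t)}\times[0,1)$. In the same way $U$ is the union of $\phi_t^{-1}(Y^{(t)})$ and the collar formed by the $\partial Y^{(u)}$, $0<u\le t$. Finally, since $a<c$, the thin locus is exactly $\Sigma$, and $Z$ is thin by Proposition \ref{prop:sigma}.
\end{proof}

\section{Complex germs}\label{sec:complex}

From now on $X\subset\C^N$ is complex algebraic. We recall the main property of Mostowski's Lipschitz stratifications \cite{Mo,Pa}. They exist, with complex strata, compatibly with any finite family of subvarieties. If an ambient Lipschitz vector field is tangent to the strata of one skeleton, then its orthogonal projection to the strata of the next skeleton is Lipschitz on that skeleton. So Lipschitz fields tangent to the strata extend from skeleton to skeleton, semi-algebraically if the data are semi-algebraic. Their flows preserve the strata.

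Fix such a stratification of $X$, with $\{0\}$ as a stratum. Apply Hironaka's theorem on Thom's $a_f$ condition \cite{Hi} to the function $t$ on the deformations of the strata to their tangent cones. We get a stratification $\mathcal S$ of $T_0X\setminus\{0\}$ by connected complex algebraic cones with the following property. If $x_i\to0$ in one stratum of $X$ and $x_i/|x_i|\to y\in S\in\mathcal S$, then any limit of the tangent spaces to that stratum at the $x_i$ contains $T_yS$. This persists under refinement, so we may assume that $\mathcal S$ comes from a Lipschitz stratification of the projectivized tangent cone.

Call a vector field $w_0$ on $\C^N$ \emph{admissible} if it is semi-algebraic, Lipschitz, positively homogeneous of degree one and tangent to $\mathcal S$. The fields $z$ and $iz$ are admissible. Every vector of $T_yS$ is the value at $y$ of an admissible field: extend it along the unit sphere and then by homogeneity.

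\begin{lemma}\label{le:lift}
For each admissible $w_0$ there is a semi-algebraic Lipschitz field $w=w_0+o(|x|)$ near $0$ in $\C^N$ whose flow $h^\theta$ preserves $X$. This flow takes tame arcs to tame arcs. It induces a flow on $M_0$, with continuous orbits, which preserves $\Sigma$ and covers the flow of $w_0$ on directions.
\end{lemma}

\begin{proof}
Suppose $w=w_0+o(|x|)$ is tangent to the strata of one skeleton of $X$. Its projection to the next skeleton is Lipschitz, and by the choice of $\mathcal S$ it is again $w_0+o(|x|)$, hence $w_0+O(|x|^{1+c})$. Extend the error term to $\C^N$ by McShane's formula and truncate its real coordinates at $\pm C|x|^{1+c}$. Induction gives $w$.

For an arc $\gamma$, the point $z=h^\theta(\gamma(t))/t$ solves $\partial_\theta z=w(tz)/t$. By Lemma \ref{le:tame} and Gronwall's inequality, $z$ is Lipschitz in $t^c$ if $\gamma$ is tame. So the image of a tame arc of $\tX$ is tame and has a direction in $M_0$. This depends only on the direction of the original arc, since $h^\theta$ is bilipschitz. It is continuous in $\theta$ since $|w|\le C|x|$. Lemma \ref{le:crit}, applied to $h^{\pm\theta}\Phi$, shows that $\Sigma$ is preserved.
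\end{proof}

\begin{proof}[Proof of part \eqref{it:alg} of Theorem \ref{th:main}]
The cone $T_0Z$ on $\pi(\Sigma)$ is invariant under the flows of admissible fields, and these act transitively on each stratum of $\mathcal S$. So $T_0Z$ is a closed union of algebraic strata.
\end{proof}

\section{Threefolds}\label{sec:three}

Assume that $X$ has an isolated singularity. In this section ``uniform'' means bounded in terms of $X$ alone. Let $p\in M_0$ be such that $y=\pi(p)$ lies in a stratum $S\in\mathcal S$ of complex codimension $0$ or $1$ in $T_0X$. Let $E=y+(T_yS)^\perp$ be the normal slice. Near $y$ the set $E\cap\frac1tX$ is finite or is a curve. We denote by $D_t$ its component through points converging to $p$; this is made precise in the proof below.

\begin{proposition}\label{prop:codim1}
The direction $p$ is conical if and only if $D_t$ is a point or a disk. In that case $p$ has a chart with a uniform constant and a uniform exponent, whose size is a positive semi-algebraic function of $p$.
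\end{proposition}

For surfaces the condition says that a neighborhood of the corresponding circle in the link is a solid torus, which is the criterion of \cite{BNP}.

\begin{proof}
\emph{Step 1: a product structure.}
Complete $y$ to a real orthonormal basis $y,e_1,\dots,e_k$ of $T_yS$. Choose admissible fields with values $re_i$ at $y$ and lift them by Lemma \ref{le:lift} to fields $w^i$ with flows $h_i$. We take $r>0$ so small that all the $w^i$ are $1$-Lipschitz. For $\xi=\sum\xi_ie_i$ and $\nu\perp T_yS$ put
$$\Pi(ty+\xi+\nu):=h_1^{\xi_1/(rt)}\circ\dots\circ h_k^{\xi_k/(rt)}(ty+\nu).$$
On the convex sector $|\xi|,|\nu|\le\theta_0rt$ we have $w^i=rt\,(e_i+O(\theta_0))$ for small $t$. So the derivative of $\Pi$ differs from the identity by $O(\theta_0)$ almost everywhere. For $\theta_0$ small, $\Pi$ is thus a uniformly bilipschitz embedding whose image contains a sector around $y$. Moreover
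$$\Pi(ty+\xi+\nu)\in X\iff y+\nu/t\in E\cap\tfrac1tX.$$

Let $v$ be a lift of the field $z$, fixed once for all. Put $V(z,t)=v(tz)/t-z$. Then $t\partial_t+V$ is tangent to the family $\frac1tX$, and $V$ is uniformly Lipschitz in $z$ and $O(t^c)$. The fields $rv(tz)/t$ and $w^i(tz)/t$ are tangent to $\frac1tX$, and near $y$ they are close to $r$ times an orthonormal basis of $T_yS$. So $E$ is transverse to $\frac1tX$, and by subtracting a combination of these fields from $V$ we obtain a field $V'$ parallel to $E$. It is still $O(t^c)$, and it is uniformly Lipschitz once $t^c\le r$. The field $t\partial_t+V'$ is tangent to the family of slices.

\smallskip\noindent\emph{Step 2: the slice.}
If $S$ has codimension $0$, then $D_t$ is a point depending semi-algebraically on $t$, and we go to Step 5. Otherwise $E\cap T_0X$ is a curve at $y$. It has a uniformly bounded number of tangent lines, so we can choose an affine coordinate $\ell$ on $E$, vanishing at $y$, whose kernel is uniformly transverse to them. Away from $y$ the curve lies in open strata of $\mathcal S$, where the tangent spaces of $\frac1tX$ converge to those of $T_0X$.

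Choose $r_1$ small. For any fixed $u>0$ and all small $t$, the slice is then an unbranched cover of the annulus $u\le|\ell|\le2r_1$, and each of its sheets differs from one of the tangent lines by a small multiple of $|\ell|$. This is a semi-algebraic condition on $(t,u)$, so it holds with $u=t^b/4$ for some $0<b<c/2$. By Cauchy's estimates the sheets are $C^2$-close to lines after rescaling by $|\ell|$.

Consider a component of the slice over $|\ell|\le r_1$. It deformation retracts to its part over $|\ell|\le t^b$. That part is connected and shrinks to $y$, so by \eqref{eq:pieces} its lift converges to one point of $M_0$. By Step 1 this point is $p$ for some component, which is our $D_t$.

Suppose $p$ is conical. Any loop in $D_t$ can be pushed into the part which converges to $p$. As $M_0$ is locally contractible, a chart contracts the loop in an arbitrarily small neighborhood of $p$ when $t$ is small. By Step 1 such a neighborhood lies in a product which retracts to $D_t$. So $D_t$ is simply connected, hence a disk.

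\smallskip\noindent\emph{Step 3: straightening one disk.}
Conversely, let $D_t$ be a disk, of degree $m$ over the $\ell$-disk. Then $m$ is uniformly bounded. Over the annulus, $\zeta=|\ell|(\ell/|\ell|)^{1/m}$ is a coordinate which changes lengths by a uniform factor. We claim that the restriction of $\zeta^{-1}$ to $t^b\le|\zeta|\le r_1$ extends to a uniformly bilipschitz map $\alpha_t$ from the disk $\Delta=\{|\zeta|\le r_1\}$ to $D_t$ with its inner metric.

The holomorphic curve $D_t$ has nonpositive curvature. Its boundary is convex, with total geodesic curvature at most $4\pi m$. Attach a flat end to it, with matching geodesic curvature. This gives a complete plane of nonpositive curvature, with total curvature at least $-4\pi m$. By Bonk and Lang \cite{BoL}, such a plane is bilipschitz equivalent to $\R^2$ with a constant depending only on that bound.

The circle $|\zeta|=t^b$ is embedded in this plane in a uniformly bilipschitz way, since a path between two of its points either stays in $t^b/2\le|\zeta|\le2t^b$ or has length at least a uniform multiple of $t^b$. By Tukia's theorem \cite{Tu}, a bilipschitz embedding of a circle in $\R^2$ extends to $\R^2$ with a constant depending only on the given one. This proves the claim.

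\smallskip\noindent\emph{Step 4: interpolation.}
Let $\partial_\ell$ be the field tangent to $D_t$ with $d\ell(\partial_\ell)=1$. Let $\beta$ be a cutoff function of $|\ell|/t^b$, equal to $0$ below $\frac12$ and to $1$ above $1$. Since $b<c$, the field $V'-\beta\,d\ell(V')\partial_\ell$ is uniformly Lipschitz along $D_t$ and $O(t^c)$. Adding $t\partial_t$ and integrating, we get uniformly bilipschitz maps $F_{s,t}\colon D_s\to D_t$ for $s/2\le t\le s$ which preserve $\zeta$ where $|\zeta|\ge s^b$.

So $g_s=\alpha_s^{-1}F_{s,s/2}^{-1}\alpha_{s/2}$ is uniformly bilipschitz and supported in $|\zeta|\le s^b$. We extend it to $\C$ by the identity. The Alexander isotopy $g_s^\lambda(\zeta)=\lambda g_s(\zeta/\lambda)$, $0\le\lambda\le1$, joins the identity to $g_s$ through maps with the same bilipschitz constant, at speed $O(s^b)$. For $s=2^{-j}$ and $s/2\le t\le s$ put
$$\psi_t:=F_{s,t}\circ\alpha_s\circ g_s^{2(s-t)/s}\colon\Delta\to D_t.$$
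This equals $\alpha_t$ at both ends of the interval. So the $\psi_t$ form a continuous family of uniformly bilipschitz maps with $|\partial_t\psi_t|=O(t^{b-1})$.

\smallskip\noindent\emph{Step 5: the chart.}
On a small euclidean sector put
$$\Psi(t,\xi,\zeta):=\Pi\bigl(t\psi_t(\zeta/t)+\xi\bigr).$$
In codimension $0$ we omit $\zeta$ and let $\psi_t$ be the point $D_t$. The map $\Psi$ is an open embedding in $X$ which changes lengths by a uniform factor. So on a smaller sector it lifts to a uniformly bilipschitz embedding in $\tX$, whose image contains a sector around $p$. Its rays are tame by Step 4 and Lemma \ref{le:lift}. Lemma \ref{le:crit} now gives a chart at $p$ with a uniform constant.

The data chosen in Steps 1 and 2, including the range of $t$, are subject only to semi-algebraic conditions. They can therefore be chosen semi-algebraically in $p$, with $b$ and $c$ constant. Steps 3 and 4 introduce only uniform constants. The statement on the size follows from Lemmas \ref{le:tame} and \ref{le:crit}.
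\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
In dimension three, Proposition \ref{prop:codim1} covers all directions except those over finitely many complex lines. Consider the flow on $M_0$ given by Lemma \ref{le:lift} for $w_0=iz$. Since $\pi$ is finite-to-one, the directions over these lines form finitely many periodic orbits. Each lies in $\Sigma$ or is disjoint from it. So the conical directions among them form a compact set, which is covered by finitely many charts. Thus Proposition \ref{prop:sigma} holds with a common constant $K$, and Proposition \ref{prop:glue} applies.
\end{proof}

\section{The counterexample}\label{sec:example}

Let $n\ge4$. By Bertini's theorem there are cubic forms $P,Q$ on $\C^n$ which define smooth projective hypersurfaces, tangent at one point $o$ and transverse elsewhere. We scale $Q$ so that $dP=dQ$ along the line $o$. Let $u_0$ be a linear form not vanishing on $o$, put $\widehat Q=Q+u_0^4$, and define
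$$X=\{(u,v,w)\in\C^n\times\C^2:\ v^2=P(u),\ w^2=\widehat Q(u)\}.$$
In a punctured neighborhood of $0$ the hypersurfaces $P=0$ and $\widehat Q=0$ are smooth and transverse. Near the line $o$ this follows from the formula $\widehat Q=u_0^3(Q(u/u_0)+u_0)$. So $X$ is an isolated complete intersection singularity.

Its tangent cone is $\C^n$, so $\pi$ maps $M_0$ to the sphere $S^m$, where $m=2n-1$. Let $O\subset M_0$ be the set of directions over the line $o$, and put
$$R=\{y\in S^m:P(y)=Q(y)=0\}\setminus o.$$
This is a manifold of dimension $2n-5\ge3$ whose closure meets $o$.

\begin{lemma}\label{le:move}
The thin locus $\Theta$ of a canonical or minimal thick-thin decomposition of $X$ is contained in $O$.
\end{lemma}

\begin{proof}
Let $y\in R$. Choose linear forms $\lambda=(\lambda_1,\dots,\lambda_{n-2})$, independent of $dP$ and $dQ$ at $y$, with $\lambda_1(y)\ne0$. Then $(P/\lambda_1^2,\widehat Q/\lambda_1^2,\lambda)$ are bilipschitz coordinates on a sector of $\C^n$ around $y$. Put $z_1=v/\lambda_1$ and $z_2=w/\lambda_1$, so that these coordinates are $(z_1^2,z_2^2,\lambda)$. Then $(z_1,z_2,\lambda)$ are coordinates on the part of $X$ over the sector, and the length element is comparable to
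$$(|z_1|+|\lambda_1|)\,|dz_1|+(|z_2|+|\lambda_1|)\,|dz_2|+|d\lambda|.$$
Hence $\zeta_i=z_i(|z_i|+|\lambda_1|)$ and $\lambda$ are semi-algebraic bilipschitz coordinates. If $P(y)$ or $Q(y)$ is nonzero, the same holds on each sheet with the corresponding $z_i$ omitted. In particular $\pi$ is a four-fold covering over $\{PQ\ne0\}$, and each point of $R$ has one preimage.

By Lemmas \ref{le:tame} and \ref{le:crit}, each $p\notin O$ has a semi-algebraic chart, and a neighborhood of $p$ in $M_0$ is semi-algebraically bilipschitz equivalent to a ball. Since $\Theta$ is nowhere dense there, some semi-algebraic bilipschitz homeomorphism $g$ of $M_0$, supported as close to $p$ as we like, has $p\notin g(\Theta)$. Conjugating the cone on $g$ by $\Phi$ gives a norm-preserving semi-algebraic bilipschitz homeomorphism of $X$ which induces $g$. This proves the lemma for canonical decompositions.

Such homeomorphisms take thick-thin decompositions to thick-thin decompositions. Given $y\notin o$, we apply them at each point of $\pi^{-1}(y)$ and get a decomposition whose thin part is not tangent to $y$. This proves the lemma for minimal ones.
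\end{proof}

Call $q\in M_0$ \emph{$K$-regular} if it has a neighborhood which is $K$-bilipschitz equivalent to an open subset of $\R^m$. For $y\in R$ put $\vartheta(y)=|dP(y)-dQ(y)|$. This is positive, and tends to $0$ as $y$ approaches $o$.

\begin{lemma}\label{le:angle}
For each $K$ there is $\vartheta_0>0$ such that the point $q$ over $y\in R$ is not $K$-regular if $\vartheta(y)<\vartheta_0$.
\end{lemma}

\begin{proof}
Suppose $q$ is $K$-regular and $\vartheta=\vartheta(y)$ is small. The constants $C_i$ below depend only on $X$ and $K$. For $r$ small enough we have $|P-Q|\le2\vartheta r$ on $B(y,r)$. Let $H$ be the part of $M_0\cap B(q,r)$ where $|P|\le4\vartheta r$. On the rest of this ball the function $w/v$ has a continuous limit, whose square $Q/P$ is within $\frac12$ of $1$. So its real part does not vanish there. Both signs occur in each fiber of $\pi$.

As $P=0$ is smooth of real codimension two, \eqref{eq:pieces} shows that $H$ is covered by $C_1\vartheta^{2-m}$ balls of radius $C_1\vartheta r$.

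Choose $y'\in S^m$ at distance $r/C_2$ from $y$ in a direction normal to $P=0$. Let $q^+$ and $q^-$ be points over $y'$ with opposite signs. By \eqref{eq:pieces} their distance from $q$ is comparable to $r/C_2$. Take $C_2$ so large that, in the euclidean coordinates at $q$, they lie well inside a round ball contained in $B(q,r)$. The sign is constant on round balls of radius $r/C_3$ about $q^+$ and $q^-$. So each of the parallel segments joining these two balls meets $H$. Projecting along the segments and comparing $(m-1)$-dimensional volumes gives
$$r^{m-1}\le C_4\,\vartheta^{2-m}(\vartheta r)^{m-1},$$
that is, $\vartheta\ge1/C_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
By Lemma \ref{le:move} it suffices to rule out a thick-thin decomposition with $\Theta\subset O$. Let $f_{s,t}$ be its conical structure, with $K_s\le K$. The links $M_t$, $t>0$, are closed manifolds, and their inner and ambient distances are uniformly equivalent by Mendes and Sampaio \cite{MS}. The constants $K_i$ below depend only on $X$ and $K$.

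Fix a small $\eta>0$, and then $s$ so small that $Y^{(s)}$ contains all points of $M_s$ at distance at least $\eta/4$ from $O$. The maps $f_{s,t}$ change lengths by a bounded factor, and they are open on the interior of $Y^{(s)}$ by invariance of domain. Let $z\in M_s$ with $\dist(z,O)>\eta/2$, and let $r\le\dist(z,O)/K_1$. A path from $f_{s,t}(z)$ cannot leave the image of $B(z,r)$ before its length is comparable to $r$. So this image contains the ball of radius $r/K_2$ about $f_{s,t}(z)$ in $M_t$, and for $K_1$ large $f_{s,t}$ is $K_2$-bilipschitz on $B(z,r)$.

Let $f$ be a limit of the $f_{s,t}$ along a sequence $t\to0$. It maps into $M_0$ and has the same two properties. So the set
$$W_\eta=f\bigl(\{z\in M_s:\dist(z,O)>\eta\}\bigr)$$
is open, and:
\begin{enumerate}
\item every point of $W_\eta$ is $K_3$-regular, because the link $X^{(s)}$ is smooth;
\item $W_\eta$ contains a ball of radius $1/K_3$;
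\item the frontier of $W_\eta$ lies in $f(\{\dist(\cdot,O)=\eta\})$, so it is covered by $K_3/\eta$ balls of radius $K_3\eta$.
\end{enumerate}
By (2) there is a fixed ball $B_0\subset M_0$ contained in $W_\eta$ for a sequence $\eta\to0$.

Let $\vartheta_0$ be given by Lemma \ref{le:angle} for $K_3$. Join a general point of $\pi(B_0)$ to a point of $R\cap\{\vartheta<\vartheta_0\}$ by a smooth arc which meets $\{PQ=0\}$ only at its end, arriving in a general direction. Since $\dim R\ge2$ and the two hypersurfaces are transverse along $R$, the arc thickens to a smooth embedding $e\colon D^2\times[0,1]\to S^m$ in which all the arcs $e(x,\cdot)$ have these properties. They lift to paths in $M_0$ starting in $B_0$.

By (3), the set of $x\in D^2$ whose path meets the frontier of $W_\eta$ has area $O(\eta)$. So for small $\eta$ some path lies entirely in $W_\eta$. Its endpoint is $K_3$-regular by (1), contradicting Lemma \ref{le:angle}.
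\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} A. Bernig and A. Lytchak, Tangent spaces and Gromov--Hausdorff limits of subanalytic spaces, J. Reine Angew. Math. 608 (2007).
\bibitem{BFG} L. Birbrair, A. Fernandes and V. Grandjean, Thin-thick decomposition for real definable isolated singularities, arXiv:1505.07309.
\bibitem{BFGO} L. Birbrair, A. Fernandes, V. Grandjean and D. O'Shea, Choking horns in Lipschitz geometry of complex algebraic varieties, arXiv:1206.3105.
\bibitem{BFN} L. Birbrair, A. Fernandes and W. D. Neumann, Separating sets, metric tangent cone and applications for complex algebraic germs, Selecta Math. 16 (2010).
\bibitem{BM} L. Birbrair and T. Mostowski, Normal embeddings of semialgebraic sets, Michigan Math. J. 47 (2000).
\bibitem{BNP} L. Birbrair, W. D. Neumann and A. Pichon, The thick-thin decomposition and the bilipschitz classification of normal surface singularities, Acta Math. 212 (2014), arXiv:1105.3327.
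\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, Real Algebraic Geometry, Springer, 1998.
\bibitem{BoL} M. Bonk and U. Lang, Bi-Lipschitz parameterization of surfaces, Math. Ann. 327 (2003).
\bibitem{Do} A. Dold, Partitions of unity in the theory of fibrations, Ann. of Math. 78 (1963).
\bibitem{Hi} H. Hironaka, Stratification and flatness, in Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.
\bibitem{KM} D. Kerner and R. Mendes, Fast vanishing cycles on perturbations of complex weighted-homogeneous complete intersection germs, arXiv:2311.13423.
\bibitem{Ku} K. Kurdyka, On a subanalytic stratification satisfying a Whitney property with exponent 1, in Lecture Notes in Math. 1524, Springer, 1992.
\bibitem{MS} R. Mendes and J. E. Sampaio, On the link of Lipschitz normally embedded sets, arXiv:2101.05572.
\bibitem{Mo} T. Mostowski, Lipschitz equisingularity, Dissertationes Math. 243 (1985).
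\bibitem{Pa} A. Parusi\'nski, Lipschitz properties of semi-analytic sets, Ann. Inst. Fourier 38 (1988), 189--213.
\bibitem{Pw} W. Paw{\l}ucki, Le th\'eor\`eme de Puiseux pour une application sous-analytique, Bull. Polish Acad. Sci. Math. 32 (1984).
\bibitem{Tu} P. Tukia, The planar Sch\"onflies theorem for Lipschitz maps, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980).
\bibitem{Va} G. Valette, Lipschitz triangulations, Illinois J. Math. 49 (2005), 953--979.
\end{thebibliography}

\end{document}
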